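\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,hmargin={2.7cm,2.7cm},vmargin={3.3cm,2.8cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Co}{Co}
\DeclareMathOperator{\rel}{Rel}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Hpi}{\mathcal{H}_{\pi}}
\newcommand{\Hw}{\mathcal{H}^1_w}
\newcommand{\Rw}{\mathcal{R}_w}
\newcommand{\Env}{\mathcal{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\eps}{\varepsilon}

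\title[Molecular decomposition of coorbit spaces]
{A short proof of the molecular decomposition of quasi-Banach coorbit spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short proof of the theorem of van Velthoven and Voigtlaender on dual frames,
Parseval frames and Riesz sequences of molecules in coorbit spaces. The theorem is obtained under
its original hypotheses, which allow for nonunimodular groups, reducible and projective
representations, and quasi-Banach function spaces. The proof rests on a convolution inequality
that is uniform over translation-bounded measures and on a single recursion for envelopes, which
serves for both frames and Riesz sequences. It requires neither algebras of convolution-dominated
operators nor a prior construction of almost tight systems.
\end{abstract}

\maketitle

\section{Introduction}

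Let $(\pi,\Hpi)$ be a projective unitary representation of a locally compact group $G$, and let
$g \in \Hpi$ be such that the transform $V_g f = \langle f, \pi(\cdot) g\rangle$ maps $\Hpi$
isometrically into $L^2(G)$. A function space $Y$ on $G$ then determines a coorbit space $\Co(Y)$,
consisting of the distributions $f$ for which a local maximal function of $V_g f$ lies in $Y$.
A \emph{molecular decomposition} of $\Co(Y)$ is an expansion
\begin{equation}\label{eq:intro}
  f = \sum_{i \in I} \langle f, h_i \rangle \, \pi(\lambda_i) g
  \qquad \text{with} \qquad
  |V_g h_i(x)| \leq \Omega(\lambda_i^{-1} x),
\end{equation}
in which the envelope $\Omega$ belongs to the same Wiener amalgam space $W(L^p_w)$,
$0 < p \leq 1$, as the matrix coefficient $V_g g$.

The main theorem of van Velthoven and Voigtlaender \cite[Theorem~6.14]{vVV} states that every
sufficiently dense, relatively separated family $(\lambda_i)_{i \in I}$ admits an expansion
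\eqref{eq:intro}, and also an expansion in a Parseval frame of molecules. Its companion
\cite[Theorem~6.15]{vVV} states that for every sufficiently separated family, the moment problem
$\langle f, \pi(\lambda_i) g\rangle = c_i$ is solved by a series of molecules. The aim of this note
is to prove both results directly. They appear below as Theorems~\ref{thm:frame} and
\ref{thm:riesz}. Their Hilbert space versions \cite[Theorems~6.8 and 6.10]{vVV} are
Theorems~\ref{thm:frameH} and \ref{thm:rieszH}.

\subsection*{Related work}

Atomic decompositions of Banach coorbit spaces are due to Feichtinger and Gr\"ochenig
\cite{FG1,FG2,Gr}, who discretize the reproducing formula and invert the resulting operator by a
Neumann series. The quasi-Banach theory was begun by Rauhut \cite{Ra1,Ra2} and continued in
\cite{Vo}. Coorbit molecules were introduced in \cite{GP}. Perturbation series have also long been
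used to produce localized dual systems in concrete settings; see, e.g., \cite{FJ,NS,KP}.

The closest earlier work is the paper of Romero, van Velthoven and Voigtlaender \cite{RvVV}, which
establishes \eqref{eq:intro} for $p = 1$, together with its extension \cite{vVV} to $p \leq 1$.
We know of no other proof in this generality. The argument in \cite{vVV} has four stages.
Convolution relations for amalgam spaces are derived from a partition of unity. A local holomorphic
calculus is developed for an algebra of integral operators, and again for an algebra of matrices.
Almost tight frames and almost tight Riesz sequences are then constructed, the former by means of
a measurable selection of phases, so that these calculi apply. Finally, the expansions are carried
over to $\Co(Y)$ by weak-$*$ continuity and density.

\subsection*{Contributions}

The present proof is based on three observations.

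First, integrals over $G$ and sums over discrete families need not be treated separately. Taking
the supremum of $\int F(z) H(z^{-1}x)\, d\nu(z)$ over all measures $\nu$ with a given translation
bound defines a product $F \star H$ of envelopes, and this product is submultiplicative for every
$p \leq 1$ (Lemma~\ref{lem:star}). The two operator algebras and their calculi can then be replaced
by the scalar recursion $\Omega_{n+1} = \Psi \star \Omega_n$ (Proposition~\ref{prop:iteration}).

Second, almost tight systems need not be constructed beforehand. The recursion only requires the
error kernel to be dominated by a fixed envelope and to be small \emph{pointwise}. For frames this
is a Riemann sum estimate for the rank-one operators $\langle \cdot, \pi(x) g\rangle \pi(x) g$,
in which no phases occur. For Riesz sequences it is the fact that $V_g g$ vanishes at infinity.
The frame and Riesz bounds come out of the argument instead of entering it.

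Third, the expansion of a test vector converges absolutely in the space of test vectors. Applying
a functional to it yields the expansion in $\Co(Y)$, so that no density argument is needed.

Three ingredients are retained from earlier work: the Neumann series of \cite{FG1,Gr}, the
truncation $\min\{\eps,\Theta\}$ of an envelope from \cite{RvVV,vVV}, and the estimates for the
coefficient and reconstruction operators in \cite[Proposition~6.11]{vVV}. All that is needed of
them is proved below. Apart from basic measure theory and functional analysis, the proofs quote
only two classical facts, namely that measurable submultiplicative weights are locally bounded and
that $|V_g g|$ is continuous.

\subsection*{Overview}

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:convolution} contains the
convolution inequality and the recursion. Frames and Riesz sequences of molecules in $\Hpi$ are
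constructed in Section~\ref{sec:molecules}, and Section~\ref{sec:coorbit} passes to coorbit spaces.

\section{Envelopes and admissible vectors}\label{sec:prelim}

This section recalls the setting of \cite{vVV}.

\subsection{General notation}

Let $G$ be a second countable locally compact group with identity $e$, left Haar measure $\mu$ and
modular function $\Delta$. We write $dx$ for $d\mu(x)$ and set $F^\vee(x) = F(x^{-1})$. Measurable
always means Borel measurable. Fix an open, symmetric, relatively compact unit neighborhood $Q$.
By symmetry, $z \in tQ$ is equivalent to $t \in zQ$.

Fix also $p \in (0,1]$ and a \emph{$p$-weight} $w$, that is, a measurable function
$w : G \to [1,\infty)$ with
\[
  w(xy) \leq w(x) w(y)
  \quad \text{and} \quad
  w(x) = w(x^{-1}) \Delta(x^{-1})^{1/p},
  \qquad x, y \in G .
\]
Such a function is bounded on compact sets \cite[Lemma~1.3.3]{Ka}, so that
$C_w := \sup_Q w < \infty$. Weighted spaces carry the quasi-norms $\|F\|_{L^r_v} = \|Fv\|_{L^r}$.

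\subsection{Discrete sets and measures}

For a positive Borel measure $\nu$ on $G$, put
\[
  \rel(\nu) := \sup_{x \in G} \nu(xQ).
\]
This quantity does not change when $\nu$ is translated from the left. If it is finite, then $\nu$
is called \emph{translation-bounded}; such a measure is $\sigma$-finite.

A countable family $\Lambda = (\lambda_i)_{i \in I}$ in $G$ is \emph{relatively separated} if
$\delta_\Lambda := \sum_i \delta_{\lambda_i}$ is translation-bounded, and we write
$\rel(\Lambda) := \rel(\delta_\Lambda)$. Given a unit neighborhood $U$, the family is
\emph{$U$-dense} if the sets $\lambda_i U$ cover $G$, and \emph{$U$-separated} if they are pairwise
disjoint. A $Q$-separated family consists of distinct points and has $\rel(\Lambda) \leq 1$.

\subsection{Local maximal functions}

For measurable $F$, let $M^L F(x) = \esssup_{xQ} |F|$ and $M^R F(x) = \esssup_{Qx} |F|$, and put
$M = M^L M^R$. The space $W(L^p_w)$ consists of all $F \in L^\infty_{\mathrm{loc}}(G)$ with
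\[
  \|F\|_W := \|MF\|_{L^p_w} < \infty .
\]
An \emph{envelope} is a continuous nonnegative function in $W(L^p_w)$, and $\Env$ denotes the set
of all envelopes. For a nonnegative lower semicontinuous function, the essential supremum over an
open set equals the supremum. Hence $MF(x) = \sup_{QxQ} F$ for continuous $F \geq 0$.
The inequality $(a+b)^p \leq a^p + b^p$ and the symmetry condition on $w$ give, respectively,
\begin{equation}\label{eq:Wbasic}
  \Big\| \sum_n F_n \Big\|_W^p \leq \sum_n \|F_n\|_W^p
  \qquad \text{and} \qquad
  \|F^\vee\|_W = \|F\|_W
\end{equation}
for $F_n, F \in \Env$. An envelope $F$ is \emph{symmetric} if $F = F^\vee$.

\subsection{Admissible vectors and molecules}

Let $\Hpi \neq \{0\}$ be a separable Hilbert space. Let $\pi$ be a strongly measurable map from $G$
into the unitary group of $\Hpi$ such that $\pi(e) = \id$ and $\pi(x)\pi(y)$ is a unimodular
multiple of $\pi(xy)$ for all $x,y \in G$. Irreducibility is not assumed. For $g \in \Hpi$, write
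\[
  g_x := \pi(x) g, \qquad V_g f(x) := \langle f, g_x \rangle, \qquad \Phi := |V_g g| .
\]
The function $\Phi$ is continuous \cite[Lemma~7.1 and Theorem~7.5]{Va}. It is symmetric and
satisfies
\begin{equation}\label{eq:Phi}
  |\langle g_y, g_x \rangle| = \Phi(y^{-1} x) \leq \Phi(e) = \|g\|^2, \qquad x,y \in G .
\end{equation}

For the rest of the note, $g$ is a fixed vector with $\Phi \in \Env$ that is \emph{admissible},
meaning that $V_g : \Hpi \to L^2(G)$ is an isometry. Equivalently,
\begin{equation}\label{eq:repro}
  \langle f, h \rangle = \int_G \langle f, g_x \rangle \langle g_x, h \rangle \, dx,
  \qquad f, h \in \Hpi .
\end{equation}
Replacing $(\mu, g)$ by $(a\mu, a^{-1/2} g)$ with $a > 0$ preserves these hypotheses and affects
the conclusions only through constant factors. We may therefore assume that
\[
  \rel(\mu) = \mu(Q) = 1 .
\]

\begin{definition}
Let $\Lambda = (\lambda_i)_{i \in I}$ be relatively separated. Vectors $h_i \in \Hpi$, $i \in I$,
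form a \emph{system of molecules} indexed by $\Lambda$ if there is a symmetric $\Omega \in \Env$
with $|V_g h_i(x)| \leq \Omega(\lambda_i^{-1} x)$ for all $i \in I$ and $x \in G$.
\end{definition}

By \eqref{eq:Phi}, the family $(g_{\lambda_i})_{i \in I}$ is a system of molecules with envelope
$\Phi$.

\section{Convolution relations for envelopes}\label{sec:convolution}

This section contains the estimates on which both main theorems depend.

\subsection{A uniform convolution relation}

The first lemma compares an integral against any translation-bounded measure with an
$L^p$-quasi-norm. It replaces the usual discretization of amalgam norms.

\begin{lemma}\label{lem:basic}
Let $\nu$ be translation-bounded. Let $F, B : G \to [0,\infty)$ be measurable, with $B \in L^p(G)$
and $F(z) \leq B(t)$ whenever $z \in tQ$. Then
\begin{equation}\label{eq:basic}
  \int_G F \, d\nu \leq \rel(\nu) \, \|B\|_{L^p}.
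\end{equation}
Moreover, every $F \in \Env$ vanishes at infinity and satisfies
\begin{equation}\label{eq:envint}
  \sup F \leq \|F\|_W, \qquad
  \int_G F \, d\nu \leq \rel(\nu) \|F\|_W, \qquad
  \int_G F w \, d\nu \leq C_w \rel(\nu) \|F\|_W .
\end{equation}
\end{lemma}

\begin{proof}
Averaging the hypothesis over $t \in zQ$ gives
\begin{equation}\label{eq:average}
  F(z)^p \leq \int_{zQ} B(t)^p \, dt .
\end{equation}
Thus $F$ vanishes at infinity and $\sup F \leq \|B\|_{L^p}$. By \eqref{eq:average} and Tonelli's
theorem,
\[
  \int_G F \, d\nu
  \leq \|B\|_{L^p}^{1-p} \int_G F^p \, d\nu
  \leq \|B\|_{L^p}^{1-p} \int_G B(t)^p \, \nu(tQ) \, dt
  \leq \rel(\nu) \, \|B\|_{L^p}.
\]
For $F \in \Env$, apply this to the pairs $(F, MF)$ and $(Fw, C_w \, w \, MF)$.
\end{proof}

For $F, H \in \Env$, define
\[
  (F \star H)(x) := \sup_{\rel(\nu) \leq 1} \int_G F(z) H(z^{-1} x) \, d\nu(z) .
\]
Since $\rel$ is homogeneous and invariant under left translations, every translation-bounded $\nu$
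satisfies
\begin{equation}\label{eq:star}
  \int_G F(y^{-1} z) H(z^{-1} x) \, d\nu(z) \leq \rel(\nu) \, (F \star H)(y^{-1} x),
  \qquad x, y \in G .
\end{equation}

\begin{lemma}\label{lem:star}
If $F, H \in \Env$, then $F \star H \in \Env$ and $\|F \star H\|_W \leq \|F\|_W \|H\|_W$.
\end{lemma}

\begin{proof}
By \eqref{eq:envint}, the function $F \star H$ is finite and
\[
  |(F \star H)(xu) - (F \star H)(x)| \leq \|F\|_W \, \sup_{t \in G} |H(tu) - H(t)| .
\]
The right-hand side tends to zero as $u \to e$, because $H \in C_0(G)$. So $F \star H$ is
continuous.

Let $q, q' \in Q$. Translating the measures by $q$ shows that
\[
  (F \star H)(qxq') = \sup_{\rel(\nu) \leq 1} \int_G F(qz) H(z^{-1} x q') \, d\nu(z).
\]
If $z \in tQ$, then the integrand is at most $B(t) := MF(t) \, MH(t^{-1} x)$, and $B \in L^p(G)$
since $MH$ is bounded. Hence \eqref{eq:basic} yields
\[
  [M(F \star H)(x)]^p \leq \int_G [MF(t)]^p \, [MH(t^{-1} x)]^p \, dt .
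\]
It remains to multiply by $w(x)^p \leq w(t)^p w(t^{-1} x)^p$ and to integrate over $x$.
\end{proof}

For $p = 1$, Lemma~\ref{lem:basic} is a form of the classical pairing between amalgam spaces and
translation-bounded measures; cf.\ \cite{Ho}. Restricting the supremum in Lemma~\ref{lem:star} to
$\nu = \mu$ gives, for continuous functions, the algebra property of $W(L^p_w)$ from
\cite[Corollary~3.9]{vVV}.

\subsection{Iterated kernels}

The next result will be applied twice, with $\nu = \mu$ for frames and with $\nu = \delta_\Lambda$
for Riesz sequences. Vector-valued integrals are understood weakly.

\begin{proposition}\label{prop:iteration}
For every $\Theta \in \Env$, there exist $\eps > 0$ and a symmetric $\Omega \in \Env$ with the
following property. Let $\nu$ be a measure concentrated on a measurable set $X \subseteq G$, with
$\rel(\nu) \leq 1$, and let $k : X \times X \to \CC$ be measurable with
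\begin{equation}\label{eq:kernel}
  |k(z,y)| = |k(y,z)| \leq \min\{ \eps, \Theta(y^{-1} z) \}, \qquad y, z \in X .
\end{equation}
Then:
\begin{enumerate}[label=(\roman*)]
\item Every $c \in L^2(\nu)$ satisfies
\[
  \int_X \int_X |k(y,z) \, c(y) \, c(z)| \, d\nu(z) \, d\nu(y) \leq \tfrac12 \|c\|_{L^2(\nu)}^2 .
\]
\item If $E$ is a bounded operator on $\Hpi$ with $E g_y = \int_X k(y,z) \, g_z \, d\nu(z)$ for all
$y \in X$, then
\[
  \sum_{n = 0}^\infty |\langle E^n g_y, g_x \rangle| \leq \Omega(y^{-1} x),
  \qquad y \in X, \; x \in G .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The envelope $\Psi := \min\{\eps, \Theta\}$ satisfies $M\Psi \leq \min\{\eps, M\Theta\}$. By
dominated convergence, we can therefore fix $\eps > 0$ such that $\|\Psi\|_W \leq 1/2$. Define
\[
  \Omega_0 := \Phi, \qquad \Omega_{n+1} := \Psi \star \Omega_n, \qquad
  \Omega := \sum_{n=0}^\infty (\Omega_n + \Omega_n^\vee).
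\]
Lemma~\ref{lem:star} gives $\|\Omega_n\|_W \leq 2^{-n} \|\Phi\|_W$. Thus the series converges
uniformly by \eqref{eq:envint}, and $\Omega \in \Env$ by \eqref{eq:Wbasic}.

(i) By \eqref{eq:envint}, we have $\int_X |k(y,z)| \, d\nu(z) \leq \|\Psi\|_W \leq 1/2$ for every
$y \in X$. Now use the inequality $2|c(y) c(z)| \leq |c(y)|^2 + |c(z)|^2$ and the symmetry of $|k|$.

(ii) It suffices to show that $|\langle E^n g_y, g_x\rangle| \leq \Omega_n(y^{-1} x)$ for all
$y \in X$ and $x \in G$. For $n = 0$, this is \eqref{eq:Phi}. If it holds for $n$, then
\eqref{eq:star} gives
\begin{align*}
  |\langle E^{n+1} g_y, g_x \rangle|
  &= \bigg| \int_X k(y,z) \langle E^n g_z, g_x \rangle \, d\nu(z) \bigg| \\
  &\leq \int_G \Psi(y^{-1} z) \, \Omega_n(z^{-1} x) \, d\nu(z)
  \leq \Omega_{n+1}(y^{-1} x). \qedhere
\end{align*}
\end{proof}

Part (ii) will be used in the following way. Suppose that $E$ is self-adjoint and has norm at most
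$1/2$ on a closed invariant subspace that contains $g_y$ for all $y \in X$. On this subspace,
$S := \id - E$ is positive and invertible, with
\[
  S^{-1} = \sum_{n=0}^\infty E^n
  \qquad \text{and} \qquad
  S^{-1/2} = \sum_{n=0}^\infty 4^{-n} \binom{2n}{n} E^n .
\]
All coefficients lie in $[0,1]$, and therefore
\begin{equation}\label{eq:powers}
  |\langle S^{-s} g_y, g_x \rangle| \leq \Omega(y^{-1} x),
  \qquad s \in \{\tfrac12, 1\}, \; y \in X, \; x \in G .
\end{equation}

\section{Molecular frames and Riesz sequences}\label{sec:molecules}

In this section, the molecules are constructed in the Hilbert space $\Hpi$.

\subsection{Dual frames of molecules}

We begin with the upper frame bound.

\begin{lemma}\label{lem:bessel}
Every system of molecules is a Bessel sequence in $\Hpi$.
\end{lemma}

\begin{proof}
Let $(h_i)_{i \in I}$ be indexed by $\Lambda$, with symmetric envelope $\Omega$. By
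\eqref{eq:repro}, the Cauchy--Schwarz inequality and \eqref{eq:envint},
\[
  \sum_{i \in I} |\langle f, h_i \rangle|^2
  \leq \|\Omega\|_{L^1} \int_G |V_g f(x)|^2 \sum_{i \in I} \Omega(x^{-1} \lambda_i) \, dx
  \leq \rel(\Lambda) \, \|\Omega\|_W^2 \, \|f\|^2 . \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:frameH}
There is a compact unit neighborhood $U \subseteq Q$ such that, for every relatively separated and
$U$-dense family $\Lambda = (\lambda_i)_{i \in I}$:
\begin{enumerate}[label=(\roman*)]
\item $(g_{\lambda_i})_{i \in I}$ is a frame for $\Hpi$ and has a dual frame $(h_i)_{i \in I}$ that
is a system of molecules indexed by $\Lambda$.
\item $\Hpi$ has a Parseval frame $(f_i)_{i \in I}$ that is a system of molecules indexed by
$\Lambda$.
\end{enumerate}
The envelope of both systems can be chosen independently of $\Lambda$.
\end{theorem}

\begin{proof}
\textbf{Step 1.} \emph{(Choice of $U$).}
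Let $\eps$ and $\Omega$ be given by Proposition~\ref{prop:iteration} for
\[
  \Theta := \Phi + \mu(Q^2) \, (\Phi \star \Phi) .
\]
The function $M\Phi$ is bounded and lies in $L^p(G)$, hence in $L^1(G)$. By dominated convergence,
there is $\delta > 0$ with $\|g\|^2 \int_G \min\{\delta, 2 M\Phi\} \, d\mu \leq \eps$.
The rank-one operators $P_x := \langle \cdot, g_x \rangle g_x$ satisfy
\[
  \|P_x - P_z\|^2 \leq \tr\big[(P_x - P_z)^2\big] = 2\Phi(e)^2 - 2\Phi(x^{-1} z)^2 .
\]
As $\Phi$ is continuous, we can choose a compact unit neighborhood $U \subseteq Q$ such that
$\|P_x - P_z\| \leq \delta$ whenever $z \in xU$.

\medskip
\textbf{Step 2.} \emph{(Pointwise bounds for the error).}
Let $\Lambda$ be relatively separated and $U$-dense. Enumerate $I$, and partition $G$ into the sets
$U_i := \lambda_i U \setminus \bigcup_{j < i} \lambda_j U$. Put $\tau_i := \mu(U_i) \leq 1$, and
write $\lambda(z) := \lambda_i$ for $z \in U_i$. By Lemma~\ref{lem:bessel}, the operators
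\[
  S := \sum_{i \in I} \tau_i P_{\lambda_i}
  \qquad \text{and} \qquad
  E := \id - S
\]
are bounded and self-adjoint. We verify \eqref{eq:kernel} for
$k(y,x) := \langle E g_y, g_x \rangle$ on $X = G$. Clearly, $|k|$ is symmetric.

If $\lambda_i \in xQ$, then $U_i \subseteq xQ^2$. Hence $\rel(\sum_i \tau_i \delta_{\lambda_i})
\leq \mu(Q^2)$, and \eqref{eq:star} gives
\[
  |k(y,x)|
  \leq \Phi(y^{-1} x) + \sum_{i \in I} \tau_i \, \Phi(y^{-1} \lambda_i) \, \Phi(\lambda_i^{-1} x)
  \leq \Theta(y^{-1} x).
\]
On the other hand, \eqref{eq:repro} shows that
\[
  k(y,x) = \int_G \big\langle (P_z - P_{\lambda(z)}) g_y, g_x \big\rangle \, dz .
\]
The modulus of the integrand is at most $\|g\|^2 \delta$, by the choice of $U$. Since
$\lambda(z) \in zQ$, it is also at most
$\|g\|^2 [\Phi(y^{-1} z) + \Phi(y^{-1} \lambda(z))] \leq 2 \|g\|^2 M\Phi(y^{-1} z)$.
Thus $|k(y,x)| \leq \eps$, by the choice of $\delta$.

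\medskip
\textbf{Step 3.} \emph{(Construction of the molecules).}
By \eqref{eq:repro}, we have $E g_y = \int_G k(y,z) \, g_z \, dz$ and
\[
  \langle E f, f \rangle = \int_G \int_G k(y,z) \, V_g f(y) \, \overline{V_g f(z)} \, dz \, dy,
  \qquad f \in \Hpi .
\]
Apply Proposition~\ref{prop:iteration} with $\nu = \mu$. Part (i) gives $\|E\| \leq 1/2$, so that
\eqref{eq:powers} holds. Since $\tau_i \leq 1$, the vectors
\[
  h_i := \tau_i \, S^{-1} g_{\lambda_i}
  \qquad \text{and} \qquad
  f_i := \tau_i^{1/2} S^{-1/2} g_{\lambda_i}
\]
form systems of molecules with envelope $\Omega$. In particular, they are Bessel sequences.
Written out, the identities $\id = S^{-1} S = S S^{-1} = S^{-1/2} S S^{-1/2}$ read
\begin{equation}\label{eq:expansionH}
  f = \sum_{i \in I} \langle f, g_{\lambda_i} \rangle h_i
    = \sum_{i \in I} \langle f, h_i \rangle g_{\lambda_i}
    = \sum_{i \in I} \langle f, f_i \rangle f_i, \qquad f \in \Hpi ,
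\end{equation}
which proves (i) and (ii).
\end{proof}

The weighted frame operator $S$ is the one used in \cite{RvVV,vVV}; cf.\ also \cite{Gr}. That only
a phase-free form of continuity is needed was already observed in \cite{RvVV}, where it is expressed
through the functions $|V_g f|^2$.

\subsection{Dual Riesz sequences of molecules}

For separated families, the error kernel is given by the off-diagonal part of the Gramian matrix.

\begin{theorem}\label{thm:rieszH}
There is a compact unit neighborhood $U \supseteq Q$ such that, for every $U$-separated family
$\Lambda = (\lambda_i)_{i \in I}$, with $\mathcal{H}_\Lambda$ denoting the closed span of
$(g_{\lambda_i})_{i \in I}$:
\begin{enumerate}[label=(\roman*)]
\item $(g_{\lambda_i})_{i \in I}$ is a Riesz sequence, and its biorthogonal system
$(h_i)_{i \in I}$ in $\mathcal{H}_\Lambda$ is a system of molecules indexed by $\Lambda$.
\item $\mathcal{H}_\Lambda$ has an orthonormal basis $(f_i)_{i \in I}$ that is a system of molecules
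indexed by $\Lambda$.
\end{enumerate}
The envelope of both systems can be chosen independently of $\Lambda$.
\end{theorem}

\begin{proof}
Let $\eps$ and $\Omega$ be given by Proposition~\ref{prop:iteration} for
$\Theta := \Phi / \|g\|^2$. Since $\Theta$ vanishes at infinity, there is a compact
$U \supseteq Q$ with $\Theta \leq \eps$ outside $U$. Let $\Lambda$ be $U$-separated, and put
\[
  X := \{\lambda_i : i \in I\}, \qquad \nu := \delta_\Lambda, \qquad
  u_i := \frac{g_{\lambda_i}}{\|g\|}, \qquad
  k(\lambda_i, \lambda_j) := \delta_{ij} - \langle u_i, u_j \rangle .
\]
Then $\rel(\nu) \leq 1$. The kernel $k$ vanishes on the diagonal. For $i \neq j$, we have
$|k(\lambda_i,\lambda_j)| = \Theta(\lambda_i^{-1} \lambda_j)$ and
$\lambda_i^{-1} \lambda_j \notin U$. Thus \eqref{eq:kernel} holds, and
Proposition~\ref{prop:iteration}(i) gives
\[
  \bigg| \|c\|_{\ell^2}^2 - \Big\| \sum_{i \in I} c_i u_i \Big\|^2 \bigg|
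  = \bigg| \sum_{i,j \in I} k(\lambda_i, \lambda_j) \, c_i \overline{c_j} \bigg|
  \leq \tfrac12 \|c\|_{\ell^2}^2
\]
for finitely supported $c$. So $(u_i)_{i \in I}$ is a Riesz sequence with bounds $1/2$ and $3/2$.

Let $D : \ell^2(I) \to \Hpi$, $Dc = \sum_i c_i u_i$, and put $S := DD^*$ and $E := \id - S$. The
restriction of $S$ to $\mathcal{H}_\Lambda$ is unitarily equivalent to $D^* D$, so that $E$ has
norm at most $1/2$ on $\mathcal{H}_\Lambda$. Moreover,
\[
  E g_{\lambda_i}
  = g_{\lambda_i} - \sum_{j \in I} \langle u_i, u_j \rangle g_{\lambda_j}
  = \sum_{j \in I} k(\lambda_i, \lambda_j) \, g_{\lambda_j} .
\]
Hence \eqref{eq:powers} holds, with the powers of $S$ taken on $\mathcal{H}_\Lambda$. It shows that
$h_i := \|g\|^{-1} S^{-1} u_i$ and $f_i := S^{-1/2} u_i$ form systems of molecules. Since $D$ is an
isomorphism onto $\mathcal{H}_\Lambda$, we have $D^* S^{-1} D = \id$. Therefore
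\[
  \langle h_i, g_{\lambda_j} \rangle = \langle f_i, f_j \rangle
  = \langle S^{-1} u_i, u_j \rangle = \delta_{ij},
\]
and the vectors $f_i$ are complete in $\mathcal{H}_\Lambda$ because $S^{-1/2}$ is invertible there.
\end{proof}

\section{Dual molecular systems for coorbit spaces}\label{sec:coorbit}

It remains to extend the results of Section~\ref{sec:molecules} from $\Hpi$ to coorbit spaces.

\subsection{Coorbit spaces}

The space of \emph{test vectors} is $\Hw := \{\phi \in \Hpi : V_g \phi \in L^1_w(G)\}$, with norm
$\|\phi\|_{\Hw} := \|V_g \phi\|_{L^1_w}$. If $|V_g h| \leq \Omega(y^{-1} \cdot)$ for some
$\Omega \in \Env$ and $y \in G$, then \eqref{eq:envint} gives
\begin{equation}\label{eq:testnorm}
  \|h\|_{\Hw} \leq w(y) \|\Omega\|_{L^1_w} \leq C_w \|\Omega\|_W \, w(y) .
\end{equation}
In particular, all molecules and all vectors $g_y$ belong to $\Hw$. Let $\Rw$ be the space of
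bounded conjugate-linear functionals on $\Hw$. For $f \in \Rw$, write
$\langle f, \phi \rangle := f(\phi)$ and $V_g f(x) := \langle f, g_x \rangle$. By \eqref{eq:repro},
the inner product embeds $\Hpi$ into $\Rw$.

Let $Y$ be a solid quasi-Banach space of measurable functions on $G$ on which left and right
translations are bounded. The space $W^L(Y)$ consists of all $F \in L^\infty_{\mathrm{loc}}(G)$ with
$M^L F \in Y$, and $\|F\|_{W^L(Y)} := \|M^L F\|_Y$. As in \cite[Definition~3.5]{vVV}, such a space
$Y$ is called \emph{$L^p_w$-compatible} if
\begin{equation}\label{eq:compatible}
  W^L(Y) * W(L^p_w) \hookrightarrow W^L(Y)
  \qquad \text{and} \qquad
  W^L(Y) \hookrightarrow L^\infty_{1/w}(G),
\end{equation}
where $(F * H)(x) = \int_G F(t) H(t^{-1} x) \, dt$. The coorbit space of $Y$, and the sequence space
associated with $Y$ and a relatively separated family $\Lambda$, are
\[
  \Co(Y) := \{ f \in \Rw : V_g f \in W^L(Y) \},
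  \qquad
  Y_d(\Lambda) := \Big\{ c \in \CC^I :
     F_c := \sum_{i \in I} |c_i| \ind_{\lambda_i Q} \in Y \Big\},
\]
with quasi-norms $\|V_g f\|_{W^L(Y)}$ and $\|F_c\|_Y$, respectively.

The following extension of \eqref{eq:repro} is standard; cf.\ \cite{FG1} and
\cite[Lemma~4.6]{vVV}.

\begin{lemma}\label{lem:repro}
If $f \in \Rw$ and $\phi \in \Hw$, then $V_g f$ is measurable and
$\langle f, \phi \rangle = \int_G V_g f \, \overline{V_g \phi} \, d\mu$.
\end{lemma}

\begin{proof}
Since $V_g : \Hw \to L^1_w(G)$ is an isometry, the Hahn--Banach theorem provides
$F \in L^\infty_{1/w}(G)$ with $\langle f, \phi \rangle = \int_G F(y) \langle g_y, \phi \rangle \, dy$
for all $\phi \in \Hw$. In particular, $V_g f(x) = \int_G F(y) \langle g_y, g_x \rangle \, dy$ is
measurable. By \eqref{eq:testnorm}, the function
$F(y) \langle g_y, g_x \rangle \langle g_x, \phi \rangle$ is integrable on $G \times G$. Integrating
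first in $y$ gives $\int_G V_g f \, \overline{V_g \phi} \, d\mu$. Integrating first in $x$ gives
$\langle f, \phi \rangle$, by \eqref{eq:repro}.
\end{proof}

\subsection{Coefficient and reconstruction operators}

The estimates in parts (ii) and (iii) of the next result follow those of
\cite[Proposition~6.11]{vVV}.

\begin{proposition}\label{prop:bounded}
Let $Y$ be $L^p_w$-compatible, and let $(h_i)_{i \in I}$ be a system of molecules indexed by
$\Lambda$, with symmetric envelope $\Omega$. Then, with implied constants depending only on $Y$,
$Q$, $w$ and $p$:
\begin{enumerate}[label=(\roman*)]
\item $\sum_{i} w(\lambda_i) |\langle \phi, h_i \rangle|
\lesssim \rel(\Lambda) \|\Omega\|_W \|\phi\|_{\Hw}$ for all $\phi \in \Hw$.
\item $\|(\langle f, h_i \rangle)_{i \in I}\|_{Y_d(\Lambda)}
\lesssim \rel(\Lambda) \|\Omega\|_W \|f\|_{\Co(Y)}$ for all $f \in \Co(Y)$.
\item For $c \in Y_d(\Lambda)$, the series $f = \sum_i c_i h_i$ converges unconditionally in the
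weak-$*$ topology of $\Rw$, and $\|f\|_{\Co(Y)} \lesssim \|\Omega\|_W \|c\|_{Y_d(\Lambda)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $f \in \Rw$, Lemma~\ref{lem:repro} and the symmetry of $\Omega$ give
\begin{equation}\label{eq:coefficient}
  |\langle f, h_i \rangle| \leq \int_G |V_g f(x)| \, \Omega(x^{-1} \lambda_i) \, dx
  = (|V_g f| * \Omega)(\lambda_i).
\end{equation}

(i) Apply \eqref{eq:coefficient} to $f = \phi$, and note that \eqref{eq:envint} yields
\[
  \sum_{i \in I} w(\lambda_i) \, \Omega(x^{-1} \lambda_i)
  \leq w(x) \sum_{i \in I} (\Omega w)(x^{-1} \lambda_i)
  \leq C_w \rel(\Lambda) \|\Omega\|_W \, w(x).
\]

(ii) The function $B := |V_g f| * \Omega$ is lower semicontinuous by Fatou's lemma. Hence
$B(\lambda_i) \leq M^L B(x)$ for $x \in \lambda_i Q$, and
$\sum_i |\langle f, h_i \rangle| \ind_{\lambda_i Q} \leq \rel(\Lambda) \, M^L B$ by
\eqref{eq:coefficient}. The claim follows from the solidity of $Y$ and \eqref{eq:compatible}.

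(iii) Choose $b_1, \dots, b_m \in G$ with $Q^2 \subseteq \bigcup_{j} Q b_j$. Then
\[
  M^L F_c(x) \leq \sum_{i \in I} |c_i| \ind_{\lambda_i Q^2}(x) \leq \sum_{j=1}^m F_c(x b_j^{-1}),
\]
so that $\|F_c\|_{W^L(Y)} \lesssim \|c\|_{Y_d(\Lambda)}$. Fix $\chi \in C_c(G)$ with
$\chi \geq \ind_Q$, and note that $\chi \in \Env$. For $t \in \lambda_i Q$, inequality
\eqref{eq:star} with $\nu = \delta_{\lambda_i}$ gives
$\Omega(\lambda_i^{-1} x) \leq (\chi \star \Omega)(t^{-1} x)$. Averaging over $t \in \lambda_i Q$
and summing over $i$, we obtain
\[
  \sum_{i \in I} |c_i| \, |V_g h_i| \leq B := F_c * (\chi \star \Omega).
\]
By \eqref{eq:compatible} and Lemma~\ref{lem:star}, we have
$\|B\|_{L^\infty_{1/w}} \lesssim \|B\|_{W^L(Y)} \lesssim \|\Omega\|_W \|c\|_{Y_d(\Lambda)}$.
For $\phi \in \Hw$, it follows from \eqref{eq:repro} that
\[
  \sum_{i \in I} |c_i| \, |\langle h_i, \phi \rangle|
  \leq \int_G B \, |V_g \phi| \, d\mu
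  \leq \|B\|_{L^\infty_{1/w}} \|\phi\|_{\Hw}.
\]
Thus the series converges unconditionally in the weak-$*$ topology to some $f \in \Rw$. Testing
against $g_x$ shows that $|V_g f| \leq B$, whence $\|f\|_{\Co(Y)} \leq \|B\|_{W^L(Y)}$.
\end{proof}

\subsection{Molecular decompositions}

We can now prove the two main theorems. In both, the neighborhood $U$ and the molecules do not
depend on $Y$.

\begin{theorem}\label{thm:frame}
Let $w$ be a $p$-weight with $p \in (0,1]$, let $g$ be admissible with $V_g g \in W(L^p_w)$, and let
$Y$ be $L^p_w$-compatible. There is a compact unit neighborhood $U$ such that every relatively
separated and $U$-dense family $\Lambda = (\lambda_i)_{i \in I}$ indexes two systems of molecules
$(h_i)_{i \in I}$ and $(f_i)_{i \in I}$ for which
\[
  f = \sum_{i \in I} \langle f, \pi(\lambda_i) g \rangle \, h_i
    = \sum_{i \in I} \langle f, h_i \rangle \, \pi(\lambda_i) g
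    = \sum_{i \in I} \langle f, f_i \rangle \, f_i
\]
for all $f \in \Rw$, and in particular for all $f \in \Co(Y)$. The series converge unconditionally
in the weak-$*$ topology of $\Rw$. For $f \in \Co(Y)$, the $Y_d(\Lambda)$-quasi-norm of each of the
three coefficient sequences is equivalent to $\|f\|_{\Co(Y)}$.
\end{theorem}

\begin{proof}
Take $U$, $(h_i)_{i \in I}$ and $(f_i)_{i \in I}$ from Theorem~\ref{thm:frameH}, and let
$(a_i, b_i)$ stand for any of the pairs $(g_{\lambda_i}, h_i)$, $(h_i, g_{\lambda_i})$ and
$(f_i, f_i)$. Let $\phi \in \Hw$. By \eqref{eq:expansionH}, we have
$\phi = \sum_i \langle \phi, b_i \rangle a_i$ in $\Hpi$, and hence
$V_g \phi = \sum_i \langle \phi, b_i \rangle V_g a_i$ pointwise. By \eqref{eq:testnorm} and
Proposition~\ref{prop:bounded}(i),
\[
  \sum_{i \in I} |\langle \phi, b_i \rangle| \, \|a_i\|_{\Hw}
  \lesssim \sum_{i \in I} w(\lambda_i) \, |\langle \phi, b_i \rangle| < \infty .
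\]
So the series for $V_g \phi$ converges absolutely in $L^1_w(G)$, which means that the series for
$\phi$ converges absolutely, with sum $\phi$, in $\Hw$. Applying $f \in \Rw$ gives the absolutely
convergent expansion
\[
  \langle f, \phi \rangle = \sum_{i \in I} \langle f, a_i \rangle \langle b_i, \phi \rangle ,
\]
as required. The equivalence of quasi-norms follows from this expansion and parts (ii) and (iii) of
Proposition~\ref{prop:bounded}.
\end{proof}

\begin{theorem}\label{thm:riesz}
Let $w$, $g$ and $Y$ be as in Theorem~\ref{thm:frame}. There is a compact unit neighborhood $U$ such
that every $U$-separated family $\Lambda = (\lambda_i)_{i \in I}$ indexes a system of molecules
$(h_i)_{i \in I}$, contained in the closed span of $(\pi(\lambda_i) g)_{i \in I}$ in $\Hpi$, with
the following property. For each $c \in Y_d(\Lambda)$, the element $f = \sum_i c_i h_i$ belongs to
$\Co(Y)$ and satisfies
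\[
  \langle f, \pi(\lambda_j) g \rangle = c_j, \qquad j \in I .
\]
\end{theorem}

\begin{proof}
Take $U$ and $(h_i)_{i \in I}$ from Theorem~\ref{thm:rieszH}. By
Proposition~\ref{prop:bounded}(iii), the series converges in the weak-$*$ topology to some
$f \in \Co(Y)$. Since $g_{\lambda_j} \in \Hw$, biorthogonality gives
$\langle f, g_{\lambda_j} \rangle = \sum_i c_i \langle h_i, g_{\lambda_j} \rangle = c_j$.
\end{proof}

\begin{remark}
Suppose that $\pi$ is irreducible and that $g \neq 0$ satisfies $V_g g \in W(L^p_w)$. Then
$V_g g \in L^2(G)$, and the orthogonality relations \cite{DM,An} show that a positive multiple of
$g$ is admissible. Theorems~\ref{thm:frame} and \ref{thm:riesz} therefore also give the frame and
Riesz sequence theorems for irreducible representations in \cite[Chapter~8]{vVV}.
\end{remark}

\end{document}
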